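\documentclass[12pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=25pt}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\FL}{\mathcal FL}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Limiting Sobolev inequalities without cancellation}
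\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Schaftingen asked whether a homogeneous differential operator that satisfies a limiting $L^1$ Sobolev inequality has to be canceling, even if it is not elliptic. We prove that the answer is affirmative in dimensions $n\le4$ and negative in every dimension $n\ge5$. The counterexamples are explicit and come from a failure of spectral synthesis on the characteristic cone.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limiting Sobolev inequality
\begin{equation}\label{sobolev}
\|D^\ell u\|_{L^q(\R^n)}\le C\|A(D)u\|_{L^1(\R^n)},\quad u\in C_c^\infty(\R^n;V),\qquad q=\frac n{n-(k-\ell)},
\end{equation}
where $A(D)$ is a homogeneous differential operator of order $k$ with constant coefficients and $0<k-\ell<n$. Building on the work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite[Theorem~1.3]{VS} proved that \eqref{sobolev} holds with $\ell=k-1$ if and only if $A(D)$ is elliptic and canceling (see Definition~\ref{def:canceling}). For smaller $\ell$, ellipticity is not needed, an example being the operator $(\partial_1\partial_2,\partial_3\partial_4)$ on $\R^4$ \cite[Proposition~5.4]{VS}. He showed that cancellation is still necessary provided that the operator is elliptic \cite[Proposition~5.5]{VS}, and asked whether this proviso can be dropped \cite[Open Problem~5.1]{VS}.
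\medskip

We prove that it can be dropped precisely when $n\le4$. For instance, let $L=\sum_{j=1}^5e^{2\pi ij/5}\partial_j^2$, and let $\overline L$ be the operator with the conjugate coefficients. We shall see that
\begin{equation}\label{example}
\|Du\|_{L^{5/2}(\R^5)}\le C\big(\|\Delta^2u_1\|_{L^1(\R^5)}+\|\Delta(\overline Lu_1+Lu_2)\|_{L^1(\R^5)}\big)
\end{equation}
for every $u\in C_c^\infty(\R^5;\CC^2)$, although the operator on the right-hand side is not canceling.
\medskip

The theory of canceling operators is surveyed in \cite{VS2}. It has been extended to operators of constant rank by Rai\c{t}\u{a} \cite{R}, and to more general Fourier constraints and to anisotropic homogeneity by Stolyarov \cite{St1,St2}. The difficulty in the question above is that the rank of the symbol drops on a cone, and we know of no earlier answer in that situation. Our arguments borrow two classical ideas from spectral synthesis. For $n\le4$ we remove the cone by a cutoff, as in the method of Beurling and Pollard \cite{P}. For $n\ge5$ we use Schwartz's observation \cite{Sch} that suitable averages of a normal derivative of $\widehat f$ over a curved surface are controlled by $\|f\|_{L^1}$. The idea of proving an $L^1$--$L^2$ inequality through a quadratic form with a bounded kernel appears, for elliptic operators, in the work of Maz'ya \cite{M}.
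\medskip

Section~\ref{sec:prelim} contains the estimates for Fourier integrals that are used later. The necessity of cancellation for $n\le4$ is Theorem~\ref{thm:low}, proved in Section~\ref{sec:low}. The counterexamples are constructed in Section~\ref{sec:high}, in Theorem~\ref{thm:high}, and Corollary~\ref{cor:final} combines the two results.

\section{Preliminaries}\label{sec:prelim}

In what follows $n\ge2$, $\Sph$ is the unit sphere of $\R^n$, and $V$, $E$ are finite-dimensional real inner product spaces. The dot product on $\CC^n$ is bilinear, and $p'$ is the exponent conjugate to $p$.

\begin{definition}\label{def:canceling}
Let $A(D)=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where the maps $A_\alpha\colon V\to E$ are linear, and let $A(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha$. The operator $A(D)$ is \emph{elliptic} if $A(\xi)$ is injective for every $\xi\in\R^n\setminus\{0\}$. It is \emph{canceling} if
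\[
\bigcap_{\xi\in\R^n\setminus\{0\}}A(\xi)V=\{0\}.
\]
We call an integer $\ell\ge0$ \emph{admissible} if $0<k-\ell<n$. In that case the exponent in \eqref{sobolev} satisfies $1<q<\infty$ and $n/q'=k-\ell$.
\end{definition}

We write $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}\dd x$ and $\|\widehat g\|_{\FL^p}=\|g\|_{L^p}$. For Schwartz functions $\varphi,\psi$ and an invertible linear map $T$, we have
\begin{equation}\label{FL}
\begin{gathered}
\|\varphi\|_{L^\infty}\le\|\varphi\|_{\FL^1},\qquad
\|\varphi\psi\|_{\FL^p}\le\|\varphi\|_{\FL^1}\|\psi\|_{\FL^p},\\
\Big|\int\varphi\psi\dd\xi\Big|\le(2\pi)^n\|\varphi\|_{\FL^p}\|\psi\|_{\FL^{p'}},\qquad
\|\varphi\circ T^{-1}\|_{\FL^p}=|\det T|^{1/p'}\|\varphi\|_{\FL^p}.
\end{gathered}
\end{equation}

Let $0\le m\le n-2$, and let $\gamma\colon\R^m\to\R^{n-m-1}$ be smooth, with $\gamma(0)=0$. The formula
\begin{equation}\label{coords}
\xi=t\,(1,\sigma,\gamma(\sigma)+\rho),\qquad t>0,\ \sigma\in\R^m,\ \rho\in\R^{n-m-1},
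\end{equation}
defines coordinates on the half-space $\{\xi_1>0\}$. If $\Gamma$ is a smooth cone of dimension $m+1$ through a point $\xi_0\ne0$, then, after a linear change of variables, $\xi_0=(1,0,\dots,0)$ and $\Gamma$ coincides with $\{\rho=0\}$ near $\xi_0$, for a suitable $\gamma$. The next proposition is the familiar estimate for bump functions adapted to a cone (cf.~\cite{F}).

\begin{proposition}\label{prop:bumps}
Let $a\in C_c^\infty((0,\infty)\times\R^m\times\R^{n-m-1})$. For $0<\delta\le1$ and $|\sigma_0|\le1$, set
\[
a_{\delta,\sigma_0}(\xi)=a\big(t,\delta^{-1/2}(\sigma-\sigma_0),\delta^{-1}\rho\big).
\]
The following estimates hold with positive constants independent of $\delta$ and $\sigma_0$.
\begin{enumerate}
\item $\|a_{\delta,\sigma_0}\|_{\FL^1}\le C$.
\item If $a\ge0$ and $a\not\equiv0$, then $\|a_{\delta,\sigma_0}\|_{\FL^p}\ge c\,\delta^{(n-1-m/2)/p'}$ for $1<p<\infty$.
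\end{enumerate}
\end{proposition}

\begin{proof}
The linear map
\[
T(t,x,y)=\big(t,\ t\sigma_0+\delta^{1/2}x,\ t\gamma(\sigma_0)+\delta^{1/2}\gamma'(\sigma_0)x+\delta y\big)
\]
has determinant $\delta^{n-1-m/2}$. By Taylor's formula, the function $b=a_{\delta,\sigma_0}\circ T$ is given by
\[
b(t,x,y)=a\Big(t,\frac xt,\frac yt-H\Big(\frac xt\Big)\Big),\qquad
H(x)=\int_0^1(1-s)\,\gamma''(\sigma_0+s\delta^{1/2}x)(x,x)\dd s.
\]
All derivatives of $H$ are locally bounded, uniformly in $\delta$ and $\sigma_0$. Hence the functions $b$ are supported in a fixed compact set and have uniformly bounded derivatives of every order. Thus $\|b\|_{\FL^1}\le C$, and (i) follows from \eqref{FL}.

As for (ii), the integral $\int b=\int a(t,x,y)t^{n-1}\dd t\dd x\dd y$ is a positive constant. Pairing $b$ with a fixed test function that equals $1$ on all the supports, we get $\|b\|_{\FL^p}\ge c$. It remains to use \eqref{FL} again.
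\end{proof}

\begin{definition}
Let $g\in C_c^\infty(\R^n;\CC)$ have integral zero. Its \emph{energy in the direction} $\omega\in\Sph$ is
\[
\En_g(\omega)=\int_\R|\widehat g(t\omega)|^2\frac{\dd t}{|t|}.
\]
\end{definition}

By polar coordinates, every even measurable $\Psi\colon\Sph\to[0,\infty]$ satisfies
\begin{equation}\label{polar}
\int_\Sph\En_g(\omega)\Psi(\omega)\dd\omega=2\int_{\R^n}|\widehat g(\xi)|^2\,\Psi(\xi/|\xi|)\frac{\dd\xi}{|\xi|^n}.
\end{equation}
The $L^1$ norm of $g$ does not control the energies, but it does control averages of their differences.

\begin{proposition}\label{prop:energy}
Let $g\in C_c^\infty(\R^n;\CC)$ have integral zero, and let $\Pi$ be a finite Borel measure on $\Sph\times\Sph$. Then
\[
\int|\En_g(\omega)-\En_g(\omega')|\dd\Pi(\omega,\omega')\le2\|g\|_{L^1}^2\sup_{y\in\Sph}\int\big|\log|y\cdot\omega|-\log|y\cdot\omega'|\big|\dd\Pi(\omega,\omega'),
\]
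where the last integrand is read as $\infty$ if one of the dot products vanishes.
\end{proposition}

\begin{proof}
Let $G=g*\overline{g(-\,\cdot)}$, so that $\widehat G=|\widehat g|^2$, $\int G=0$ and $\|G\|_{L^1}\le\|g\|_{L^1}^2$. For $R>1$,
\[
\int_{1/R<|t|<R}|\widehat g(t\omega)|^2\frac{\dd t}{|t|}=2\int G(x)\int_{1/R}^R\frac{\cos(t\,x\cdot\omega)-\cos t}{t}\dd t\dd x.
\]
If $s=|x\cdot\omega|>0$, the inner integral equals $\int_{s/R}^{1/R}t^{-1}\cos t\dd t-\int_{sR}^{R}t^{-1}\cos t\dd t$. This is bounded by $2|\log s|$ and tends to $-\log s$ as $R\to\infty$. By dominated convergence,
\[
\En_g(\omega)=-2\int G(x)\log|x\cdot\omega|\dd x.
\]
The difference $\log|x\cdot\omega|-\log|x\cdot\omega'|$ depends on $x$ only through $x/|x|$, so the claim follows from Tonelli's theorem.
\end{proof}

Our last tool is a bound for principal value integrals. For $\eta>0$, set
\begin{equation}\label{kappa}
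\kappa_\eta(\tau)=\frac{\tau}{\tau^2+\eta^2}=\int_0^\infty e^{-\eta t}\sin(t\tau)\dd t,\quad\tau\in\R.
\end{equation}

\begin{proposition}\label{prop:pv}
Let $\Phi(s,y)$ be a real smooth function near $(0,y_0)\in\R^m\times\R^n$. Assume that one of the following conditions holds at $(0,y_0)$:
\begin{enumerate}
\item $\Phi\ne0$,
\item $\nabla_s\Phi\ne0$,
\item $\nabla_s\Phi=0$ and the quadratic form $D_s^2\Phi$ takes both signs.
\end{enumerate}
Then there are neighborhoods $U$ of $0$ and $W$ of $y_0$ such that, for every $b\in C_c^\infty(U;\CC)$,
\[
\sup_{y\in W}\,\sup_{\eta>0}\Big|\int b(s)\,\kappa_\eta(\Phi(s,y))\dd s\Big|<\infty.
\]
\end{proposition}

\begin{proof}
Under (i), it suffices to note that $|\kappa_\eta(\tau)|\le1/|\tau|$. Under (ii), we take $\tau=\Phi$ as one of the variables of integration. The new amplitude, as a function $\widetilde b$ of $\tau$, ranges over a bounded subset of $C_c^\infty(\R)$. Since $\kappa_\eta$ is odd,
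\[
\Big|\int\widetilde b(\tau)\kappa_\eta(\tau)\dd\tau\Big|\le\int_0^\infty\frac{|\widetilde b(\tau)-\widetilde b(-\tau)|}{\tau}\dd\tau\le C.
\]

Now assume (iii). After a linear change of $s$, the Hessian of $\Phi$ in $(s_1,s_2)$ has negative determinant. By the Morse lemma with parameters \cite[Lemma~C.6.1]{H}, there is a local change of the variables $(s_1,s_2)$, depending smoothly on $(s_3,\dots,s_m,y)$, after which
\[
\Phi=s_1s_2+c(s_3,\dots,s_m,y).
\]
It is therefore enough to bound $\int_{\R^2}b(s)\kappa_\eta(s_1s_2+c)\dd s$, uniformly for $c\in\R$, $\eta>0$ and $b$ in a bounded subset of $C_c^\infty(\R^2)$.

Let $B(s_1,r)=\int b(s_1,s_2)e^{irs_2}\dd s_2$. For $|t|\ge1$, we have
\[
\int_{\R^2} b(s)e^{its_1s_2}\dd s=\frac1{|t|}\int_\R B(r/t,r)\dd r=\frac{2\pi b(0)}{|t|}+O(t^{-2}),
\]
because $\int B(0,r)\dd r=2\pi b(0)$ and $|\partial_1B(s_1,r)|\le C(1+|r|)^{-3}$. The main term is the same for $t$ and $-t$. Hence
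\[
\int_{\R^2} b(s)\sin\big(t(s_1s_2+c)\big)\dd s=2\pi b(0)\frac{\sin(tc)}t+O(t^{-2}),\quad t\ge1.
\]
The left-hand side is bounded for $0<t<1$. By the second mean value theorem, $\int_1^\infty e^{-\eta t}t^{-1}\sin(tc)\dd t$ is bounded uniformly in $c$ and $\eta$. We conclude by \eqref{kappa}.
\end{proof}

\begin{remark}
Nondegeneracy of the Hessian would not be enough in (iii). For $m=2$ and $\Phi=s_1^2+s_2^2+c$, the supremum over $\eta$ grows like $\log(1/c)$ as $c\downarrow0$, whenever $b(0)\ne0$. This dictates the choice of the cone in Section~\ref{sec:high} when $n=5$.
\end{remark}

\section{Cancellation in low dimensions}\label{sec:low}

For a function $\varphi\colon\R^n\to V$, we denote the function $\xi\mapsto A(\xi)\varphi(\xi)$ by $A\varphi$. In this section, $e$ is a vector that belongs to $A(\xi)V$ for every $\xi\ne0$.

We shall use the following observation twice. Let $\Gamma=\{\rho=0\}$ be a smooth cone through $\xi_0$, written in the coordinates \eqref{coords}, and assume that $A(\xi)$ has constant rank on $\Gamma$ near $\xi_0$. Then its Moore--Penrose inverse $A(\xi)^\dagger$ is smooth along $\Gamma$. Extend $A(\xi)^\dagger e$ from $\Gamma$ to a function $v_0$ that does not depend on $\rho$. Since $e-Av_0$ vanishes on $\Gamma$, there are smooth functions $h_i$ such that
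\begin{equation}\label{v0}
e-Av_0=\sum_{i=1}^{n-m-1}\rho_ih_i\quad\text{near $\xi_0$}.
\end{equation}

\begin{proposition}\label{prop:synthesis}
Let $Z$ be a relatively closed semialgebraic cone in $\R^n\setminus\{0\}$ of dimension at most $2$. Assume that there is a smooth $v\colon\R^n\setminus(Z\cup\{0\})\to V$ with $Av=e$. Then every real $g\in C_c^\infty(\R^n\setminus\{0\})$ satisfies
\begin{equation}\label{reach}
\inf\big\{\|A\varphi-ge\|_{\FL^1}\colon\varphi\in C_c^\infty(\R^n;V)\big\}=0.
\end{equation}
\end{proposition}

\begin{proof}
The functions $g$ satisfying \eqref{reach} form a linear space. Call a point $\xi_0\ne0$ \emph{regular} if \eqref{reach} holds for all $g$ supported in some neighborhood of $\xi_0$. By a partition of unity, \eqref{reach} holds whenever $\supp g$ consists of regular points. The points outside $Z$ are regular, as we can take $\varphi=gv$.

Let $\Gamma$ be a smooth cone through $\xi_0$ of dimension $m+1\le2$, on which $A(\xi)$ has constant rank near $\xi_0$. Assume that all points near $\xi_0$ and outside $\Gamma$ are regular. We claim that $\xi_0$ is regular too. If $m+1=n$, we simply take $\varphi=gA^\dagger e$, so let $m\le n-2$.

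Let $g$ be supported in a small neighborhood of $\xi_0$, on which $|t-1|<1/2$, $|\sigma|<1/2$ and \eqref{v0} holds. Fix $\chi\in C_c^\infty(\R^{n-m-1})$ equal to $1$ near $0$, and set $\chi_\delta=\chi(\rho/\delta)$. Then
\begin{equation}\label{split}
ge=g(1-\chi_\delta)e+A(g\chi_\delta v_0)+\sum_igh_i\,\rho_i\chi_\delta,
\end{equation}
and $g(1-\chi_\delta)$ satisfies \eqref{reach}, because its support misses $\Gamma$. To estimate the last sum, choose $\theta\in C_c^\infty(\R^m)$ whose integer translates add up to $1$, and $\tau\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,3/2]$. With $a(t,\sigma,\rho)=\tau(t)\theta(\sigma)\rho_i\chi(\rho)$, we have, for small $\delta$,
\[
\rho_i\chi_\delta=\delta\sum_{j\in\mathbb Z^m,\ |j|\le\delta^{-1/2}}a_{\delta,\delta^{1/2}j}\quad\text{on $\supp g$}.
\]
By \eqref{FL} and Proposition~\ref{prop:bumps}(i), the $\FL^1$ norm of the last sum in \eqref{split} is $O(\delta^{1-m/2})$. Since $m\le1$, the claim follows on letting $\delta\to0$.

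The set $Z\cap\Sph$ is semialgebraic and has dimension at most $1$. It can be stratified compatibly with the rank of $A(\xi)$ \cite[Section~9.1]{BCR}. Thus there is a finite set $F\subset Z\cap\Sph$ such that, near each of its points outside $F$, the set $Z\cap\Sph$ is a smooth curve along which the rank is constant. The claim with $\Gamma=Z$ shows that all points outside the rays through $F$ are regular. Applying the claim to each of these rays finishes the proof.
\end{proof}

\begin{theorem}\label{thm:low}
Let $2\le n\le4$. If $A(D)$ satisfies \eqref{sobolev} for some admissible $\ell$, then it is canceling.
\end{theorem}

\begin{proof}
By density, and by separating real and imaginary parts, \eqref{sobolev} extends to Schwartz functions with values in the complexification of $V$. Hence
\begin{equation}\label{fourier}
\|\xi^\beta\varphi\|_{\FL^q}\le C\|A\varphi\|_{\FL^1},\quad\text{for every $\varphi\in C_c^\infty(\R^n;V)$ and $|\beta|=\ell$}.
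\end{equation}
Suppose that a vector $e\ne0$ lies in $A(\xi)V$ for every $\xi\neq0$.

First, note that $A(\xi)$ is injective for some $\xi$. Otherwise the projection onto its kernel would be smooth and nonzero on the open set where the rank is maximal. This would give $\varphi\not\equiv0$ with $A\varphi=0$, contrary to \eqref{fourier}. Thus $\Omega=\{\xi\colon\det(A(\xi)^*A(\xi))\ne0\}$ is a dense open cone. On $\Omega$, the equation $Av=e$ has the unique solution
\[
v=(A^*A)^{-1}A^*e,
\]
which is rational and homogeneous of degree $-k$. Write $v=N/P$, where $N$ is a $V$-valued polynomial, $P$ is a homogeneous real polynomial, and no irreducible factor of $P$ divides all components of $N$. Set $Z=\{P=0\}\setminus\{0\}$. By continuity, $Av=e$ outside $Z\cup\{0\}$.

Second, we prove that $\dim Z\le n-2$. If not, then $P=P_1^\mu P_2$, where $\mu\ge1$, $P_1$ is irreducible and does not divide $P_2$, and the cone $\Gamma=\{P_1=0\}$ has dimension $n-1$. Among the minors of $A(\xi)$ that are not divisible by $P_1$, choose one of the largest size. Multiply it by $P_2$, by a nonzero partial derivative of $P_1$, and by a component of $N$ that is not divisible by $P_1$. The product is coprime to $P_1$, so its zeros in $\Gamma$ form a set of dimension at most $n-2$. Pick $\xi_0\in\Gamma\setminus\{0\}$ outside this set.

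Near $\xi_0$, the cone $\Gamma$ is a smooth hypersurface on which $A(\xi)$ has constant rank. We use \eqref{coords} and \eqref{v0} with $m=n-2$. The function
\[
w=P_1^\mu(v-v_0)=N/P_2-P_1^\mu v_0
\]
is smooth near $\xi_0$, and $w(\xi_0)\ne0$. Since both $P_1$ and $e-Av_0$ vanish on $\Gamma$,
\[
Aw=P_1^\mu(e-Av_0)=\rho^2h
\]
with $h$ smooth near $\xi_0$. We now test \eqref{fourier} on an example of Knapp type. Choose $\beta$ with $|\beta|=\ell$ and $\xi_0^\beta\ne0$. Let $a\ge0$ be a nonzero function as in Proposition~\ref{prop:bumps}, supported where $t$ is sufficiently close to $1$, and let $\varphi=a_{\delta,0}\,w$ with $\delta$ small. Then
\[
a_{\delta,0}=\frac{w}{\xi^\beta|w|^2}\cdot\xi^\beta\varphi\qquad\text{and}\qquad A\varphi=\delta^2(\rho^2a)_{\delta,0}\,h.
\]
The factors $w/(\xi^\beta|w|^2)$ and $h$ may be multiplied by a cutoff independent of $\delta$. By \eqref{FL}, \eqref{fourier} and Proposition~\ref{prop:bumps},
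\[
\delta^{(k-\ell)/2}=\delta^{n/(2q')}\le C\|a_{\delta,0}\|_{\FL^q}\le C\|A\varphi\|_{\FL^1}\le C\delta^2.
\]
This is impossible for small $\delta$, because $k-\ell\le n-1\le3$. Hence $\dim Z\le n-2\le2$, and Proposition~\ref{prop:synthesis} applies.

Finally, fix $\beta$ with $|\beta|=\ell$, and choose $\lambda\in C_c^\infty(\Omega;V)$ with $\int\lambda\cdot\xi^\beta v\dd\xi=1$. The dilates $\lambda_R(\xi)=R^{-n/q}\lambda(\xi/R)$ satisfy the same identity, and $\|\lambda_R\|_{\FL^{q'}}=\|\lambda\|_{\FL^{q'}}$. Let $M\in\mathbb N$. The inverse Fourier transform of $\lambda$ has $L^{q'}$ norm at most $1/M$ outside some annulus. Choose $R_1,\dots,R_M$ so that the corresponding dilates of this annulus are disjoint. Then $\Lambda=\sum_{i=1}^M\lambda_{R_i}$ satisfies
\[
\int\Lambda\cdot\xi^\beta v\dd\xi=M\qquad\text{and}\qquad\|\Lambda\|_{\FL^{q'}}\le M^{1/q'}\|\lambda\|_{\FL^{q'}}+1.
\]
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$, and set $g(\xi)=\chi(\xi/R)-\chi(R\xi)$, with $R$ so large that $g=1$ on $\supp\Lambda$. Then $\|g\|_{\FL^1}\le2\|\chi\|_{\FL^1}$. By Proposition~\ref{prop:synthesis}, there are $\varphi_j\in C_c^\infty(\R^n;V)$ such that $A\varphi_j\to ge$ in $\FL^1$, and hence uniformly. As $\supp\Lambda$ is a compact subset of $\Omega$, it follows that $\varphi_j\to v$ uniformly on $\supp\Lambda$. Therefore, by \eqref{FL} and \eqref{fourier},
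\[
M=\lim_{j\to\infty}\int\Lambda\cdot\xi^\beta\varphi_j\dd\xi\le C\|\Lambda\|_{\FL^{q'}}\|ge\|_{\FL^1}\le CM^{1/q'},
\]
with $C$ independent of $M$. Since $q'>1$, this is a contradiction.
\end{proof}

\section{Noncanceling operators}\label{sec:high}

From now on $n\ge5$ and $\zeta=e^{2\pi i/5}$. We set
\[
z(\xi)=\sum_{j=1}^n\zeta^j\xi_j^2,\qquad Z=\{\xi\in\R^n\setminus\{0\}\colon z(\xi)=0\},\qquad\Sigma=Z\cap\Sph.
\]
Such intersections of two real quadrics are well known in topology \cite{LM}. The set $\Sigma$ contains the point
\[
\omega_0=5^{-1/2}(1,1,1,1,1,0,\dots,0).
\]

\begin{proposition}\label{prop:geometry}
The set $\Sigma$ has the following properties.
\begin{enumerate}
\item The gradients of $\re z$ and $\im z$ are linearly independent on $Z$. In particular, $\Sigma$ is a compact real-analytic manifold of dimension $n-3$. We denote its normalized surface measure by $\mu$.

\item There are $r>0$, $\varepsilon\in(0,1)$ and a diffeomorphism
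\[
\Theta\colon\Sigma\times\{w\in\CC\colon|w|\le r\}\to\{\omega\in\Sph\colon|z(\omega)|\le r\}
\]
such that $\Theta(\omega,0)=\omega$, $z(\Theta(\omega,w))=w$ and
\begin{equation}\label{sublevel}
\sup_{y\in\Sph}\,\sup_{|w|\le r}\int_\Sigma|y\cdot\Theta(\omega,w)|^{-\varepsilon}\dd\mu(\omega)<\infty.
\end{equation}

\item There is a neighborhood $U$ of $\omega_0$ in $\Sigma$ such that, for every $b\in C_c^\infty(U;\CC)$,
\[
\sup_{y\in\Sph}\,\sup_{\eta>0}\Big|\int_\Sigma b(\omega)\,\kappa_\eta(y\cdot\omega)\dd\mu(\omega)\Big|<\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $c\in\CC\setminus\{0\}$, set $Q_c=\re(cz)$, so that $\partial_jQ_c(\xi)=2\re(c\zeta^j)\xi_j$. No two distinct fifth roots of unity are real multiples of each other. Hence $\re(c\zeta^j)$ vanishes for $j$ in at most one residue class modulo $5$. If $\xi\ne0$ and $\nabla Q_c(\xi)=0$, then all nonzero coordinates of $\xi$ have indices in that class, and so $|z(\xi)|=|\xi|^2\ne0$. Thus the two gradients are independent on $Z$. By Euler's identity they are tangent to $\Sph$ on $\Sigma$, so $0$ is a regular value of $z\colon\Sph\to\CC$. This proves (i). It also shows that the nonzero normal vectors to $Z$ at $\xi$ are exactly the vectors $\nabla Q_c(\xi)$.

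We turn to (ii). Since $\Sph$ is compact and $0$ is a regular value, $z$ is a trivial fibration over a small disc about $0$, which gives $\Theta$. To prove \eqref{sublevel}, we first show that no nonempty open subset $O$ of $Z$ lies in a hyperplane $y^\perp$. Otherwise, $y$ is normal to $Z$ on $O$. For each $\xi\in O$ there is then $c\ne0$ such that
\[
y_j=2\re(c\zeta^j)\,\xi_j,\quad j=1,\dots,n.
\]
If none of the numbers $\re(c\zeta^j)$ vanishes, then $\xi$ lies in the image of the smooth map $c\mapsto(y_j/(2\re(c\zeta^j)))_j$ of two real variables. If they vanish on a given residue class, then $c$ is determined up to a real factor. The coordinates of $\xi$ outside that class, of which there are at least four, then form a multiple of a fixed vector. So $\xi$ lies in one of five linear subspaces of dimension at most $n-3$. These six sets cannot cover $O$, which has dimension $n-2\ge3$.

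Now fix $(\omega_1,y_1)\in\Sigma\times\Sph$ and an analytic chart $s\mapsto\omega(s)$ of $\Sigma$ centered at $\omega_1$. By the preceding paragraph, the analytic function $y_1\cdot\omega(s)$ does not vanish identically near $0$. After a rotation of $s$, its derivative $\partial_{s_1}^d$ at $0$ is nonzero for some $d\ge0$. By continuity,
\[
\big|\partial_{s_1}^d\big(y\cdot\Theta(\omega(s),w)\big)\big|\ge c_0>0
\]
for $s$ in a cube about $0$, $y$ near $y_1$ and $w$ near $0$. Recall that, if $d\ge1$ and a real function $f$ satisfies $|f^{(d)}|\ge1$ on an interval, then the set $\{|f|\le\lambda\}$ has measure at most $C_d\lambda^{1/d}$ \cite[Proposition~2.1]{CCW}. It follows that the integral of $|y\cdot\Theta(\omega(s),w)|^{-\varepsilon}$ over the cube is bounded, uniformly in these $y$ and $w$, whenever $\varepsilon d<1$. The compactness of $\Sigma\times\Sph$ yields \eqref{sublevel}, after decreasing $r$.

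As for (iii), let $s\mapsto\omega(s)$ be a chart centered at $\omega_0$, and set $\Phi(s,y)=y\cdot\omega(s)$. By the compactness of $\Sph$, it suffices to check that Proposition~\ref{prop:pv} applies at $(0,y_0)$ for every $y_0\in\Sph$. Assume that $\Phi$ and $\nabla_s\Phi$ vanish there. Then $y_0$ is normal to $Z$ at $\omega_0$, so $y_0=\nabla Q_c(\omega_0)$ for some $c\ne0$. Differentiating the identity $Q_c(\omega(s))=0$ twice, we see that $D_s^2\Phi(0,y_0)$ corresponds, under the chart, to the restriction of $-2Q_c$ to the tangent space of $\Sigma$ at $\omega_0$. For $b\in\CC$, consider the vector
\[
\tau_b=\big(\re(b\zeta^{2}),\re(b\zeta^{4}),\dots,\re(b\zeta^{10}),0,\dots,0\big).
\]
Since $\sum_{j=1}^5\zeta^{jd}=0$ unless $5$ divides $d$, we have
\[
\omega_0\cdot\tau_b=0,\qquad\nabla z(\omega_0)\cdot\tau_b=0,\qquad
z(\tau_b)=\frac14\sum_{j=1}^5\zeta^j\big(b\zeta^{2j}+\overline b\zeta^{-2j}\big)^2=\frac54b^2.
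\]
Thus $\tau_b$ is tangent to $\Sigma$ at $\omega_0$, and $Q_c(\tau_b)=\frac54\re(cb^2)$ takes both signs as $b$ varies.
\end{proof}

We can now present the counterexamples. We write $L=\sum_{j=1}^n\zeta^j\partial_j^2$ and $\overline L=\sum_{j=1}^n\zeta^{-j}\partial_j^2$, and we regard $V=E=\CC^2$ as a real vector space.

\begin{theorem}\label{thm:high}
Let $n\ge5$, let $k\ge2$ be even, and define
\[
A(D)(u_1,u_2)=\Delta^{k/2-1}\big(\Delta u_1,\ \overline Lu_1+Lu_2\big).
\]
\begin{enumerate}
\item The operator $A(D)$ is not canceling.
\item For every $u\in C_c^\infty(\R^n;\CC^2)$,
\begin{equation}\label{L2}
\int_{\R^n}|\widehat u(\xi)|^2|\xi|^{2k-n}\dd\xi\le C\|A(D)u\|_{L^1}^2.
\end{equation}
\item Inequality \eqref{sobolev} holds for every admissible $\ell$ with $k-\ell\ge n/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The symbol of the operator is
\[
A(\xi)=|\xi|^{k-2}\begin{pmatrix}|\xi|^2&0\\ \overline{z(\xi)}&z(\xi)\end{pmatrix}.
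\]
For $\xi\ne0$, set
\begin{equation}\label{solution}
v(\xi)=\begin{cases}|\xi|^{-k}\big(1,-\overline{z(\xi)}/z(\xi)\big),&\xi\notin Z,\\ |\xi|^{-k}(1,0),&\xi\in Z.\end{cases}
\end{equation}
Then $A(\xi)v(\xi)=(1,0)$ for every $\xi\ne0$, which proves (i).

To prove (ii), let $f=(f_1,f_2)=A(D)u$. Both components are smooth, compactly supported and have integral zero. We have
\begin{equation}\label{relation}
\widehat f_1=(-1)^{k/2}|\xi|^k\,\widehat u_1\qquad\text{and}\qquad|\xi|^2\widehat f_2=\overline z\,\widehat f_1+zh,
\end{equation}
where $h=(-1)^{k/2}|\xi|^k\,\widehat u_2$ is smooth. By Proposition~\ref{prop:geometry}(i), the vectors $\nabla z$ and $\nabla\overline z$ are linearly independent over $\CC$ on $\Sigma$. Hence there is a smooth $\nu\colon\Sigma\to\CC^n$ with $\nu\cdot\nabla z=0$ and $\nu\cdot\nabla\overline z=1$. We evaluate the second identity in \eqref{relation}, and its derivative in the direction $\nu(\omega)$, at the point $t\omega$. Since $\nabla z(t\omega)=t\nabla z(\omega)$, this gives
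\begin{equation}\label{hidden}
\widehat f_2(t\omega)=0\quad\text{and}\quad\widehat f_1(t\omega)=t\,\nu(\omega)\cdot\nabla\widehat f_2(t\omega),\qquad\omega\in\Sigma,\ t\in\R\setminus\{0\}.
\end{equation}
The second of these relations will take the place of cancellation.

Let $U$ be as in Proposition~\ref{prop:geometry}(iii), and fix $\psi\in C_c^\infty(U)$ with $\psi\ge0$ and $\int\psi\dd\mu=1$. The integral of $\big|\log|y\cdot\omega|\big|$ with respect to $\psi\dd\mu$ is bounded uniformly in $y\in\Sph$, by \eqref{sublevel} with $w=0$. The same is true of its integral over $\Sph$. We apply Proposition~\ref{prop:energy} to the product of the surface measure of $\Sph$ and $\psi\dd\mu$, and obtain
\begin{equation}\label{compare}
\int_\Sph\En_{f_j}(\omega)\dd\omega\le C\int_\Sigma\En_{f_j}\psi\dd\mu+C\|f_j\|_{L^1}^2,\quad j=1,2.
\end{equation}

First, we estimate $f_1$. Let $F=f_2*\overline{f_1(-\,\cdot)}$, so that $\widehat F=\widehat f_2\,\overline{\widehat f_1}$ and $\|F\|_{L^1}\le\|f_1\|_{L^1}\|f_2\|_{L^1}$. The two relations in \eqref{hidden} imply that $|\widehat f_1(t\omega)|^2=t\,\nu(\omega)\cdot\nabla\widehat F(t\omega)$ for $\omega\in\Sigma$. Therefore, by \eqref{kappa},
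\begin{align*}
\En_{f_1}(\omega)&=\lim_{\eta\to0}\int_\R e^{-\eta|t|}\sgn(t)\,\nu(\omega)\cdot\nabla\widehat F(t\omega)\dd t\\
&=-2\lim_{\eta\to0}\int_{\R^n}F(x)\,(x\cdot\nu(\omega))\,\kappa_\eta(x\cdot\omega)\dd x.
\end{align*}
The convergence is uniform on $\Sigma$, because $\widehat F$ is a Schwartz function. For $x\ne0$ and $y=x/|x|$, we have
\[
\int_\Sigma(x\cdot\nu(\omega))\,\kappa_\eta(x\cdot\omega)\,\psi(\omega)\dd\mu(\omega)=\sum_{j=1}^ny_j\int_\Sigma\nu_j(\omega)\psi(\omega)\,\kappa_{\eta/|x|}(y\cdot\omega)\dd\mu(\omega).
\]
By Proposition~\ref{prop:geometry}(iii), this is bounded uniformly in $x$ and $\eta$. Hence $\int_\Sigma\En_{f_1}\psi\dd\mu\le C\|F\|_{L^1}$. Together with \eqref{polar} and \eqref{compare}, this yields
\begin{equation}\label{f1}
\int_{\R^n}|\widehat f_1(\xi)|^2\frac{\dd\xi}{|\xi|^n}\le C\|f\|_{L^1}^2.
\end{equation}

Second, we estimate $f_2$. By \eqref{hidden}, $\En_{f_2}$ vanishes on $\Sigma$. Thus \eqref{compare} gives
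\begin{equation}\label{far}
\int_{\Sph\cap\{|z|>r\}}\frac{\En_{f_2}(\omega)}{|z(\omega)|^2}\dd\omega\le C\|f_2\|_{L^1}^2.
\end{equation}
Near $\Sigma$ we use the inequality $\log(1+t)\le t^\varepsilon/\varepsilon$, which implies that
\[
|\log a-\log b|\le\varepsilon^{-1}|a-b|^\varepsilon(a^{-\varepsilon}+b^{-\varepsilon}),\quad a,b>0.
\]
Since $|\Theta(\omega,w)-\omega|\le C|w|$, it follows from \eqref{sublevel} that
\[
\sup_{y\in\Sph}\int_\Sigma\big|\log|y\cdot\Theta(\omega,w)|-\log|y\cdot\omega|\big|\dd\mu(\omega)\le C|w|^\varepsilon,\quad|w|\le r.
\]
We apply Proposition~\ref{prop:energy} to the image of $\mu$ under $\omega\mapsto(\Theta(\omega,w),\omega)$, and use again that $\En_{f_2}=0$ on $\Sigma$. We get
\[
\int_\Sigma\En_{f_2}(\Theta(\omega,w))\dd\mu(\omega)\le C|w|^\varepsilon\|f_2\|_{L^1}^2.
\]
The Jacobian of $\Theta$ is bounded, and $|w|^{\varepsilon-2}$ is integrable over the disc $\{|w|\le r\}\subset\CC$. Hence the bound \eqref{far} also holds for the integral over $\Sph\cap\{|z|\le r\}$. By \eqref{polar},
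\begin{equation}\label{f2}
\int_{\R^n}\frac{|\xi|^4}{|z(\xi)|^2}|\widehat f_2(\xi)|^2\frac{\dd\xi}{|\xi|^n}\le C\|f_2\|_{L^1}^2.
\end{equation}

Outside the null set $Z\cup\{0\}$, the identities \eqref{relation} give
\[
|\xi|^k|\widehat u_1|=|\widehat f_1|\qquad\text{and}\qquad|\xi|^k|\widehat u_2|\le|\widehat f_1|+\frac{|\xi|^2}{|z|}|\widehat f_2|.
\]
So \eqref{L2} follows from \eqref{f1} and \eqref{f2}.

Finally, let $\ell$ be as in (iii), and set $s=k-\ell-n/2$. Then $0\le s<n/2$ and $1/q=1/2-s/n$. For these exponents, $\|g\|_{L^q}\le C\||\xi|^s\widehat g\|_{L^2}$, by the Hardy--Littlewood--Sobolev inequality \cite[Chapter~V, Theorem~1]{S} and Plancherel's theorem. Taking for $g$ the components of $D^\ell u$, we deduce \eqref{sobolev} from \eqref{L2}.
\end{proof}

\begin{remark}
Inequality \eqref{example} is the case $n=5$, $k=4$, $\ell=1$. Here the function \eqref{solution} is locally integrable, and its inverse Fourier transform solves $A(D)u=(\delta_0,0)$ in the sense of distributions. Thus a limiting Sobolev inequality can hold for test functions even though a Dirac mass lies in the range of the operator.

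\medskip

There are counterexamples of odd order as well. Let $B(D)$ be a Dirac operator, that is, a first-order operator whose symbol is a real symmetric $N\times N$ matrix with $B(\xi)^2=|\xi|^2\,\mathrm{Id}$. The operator with symbol $A(\xi)\otimes B(\xi)$ has order $k+1$, and the range of this symbol contains $(1,0)\otimes\R^N$ for every $\xi\ne0$. Applying \eqref{L2} to the $N$ components of $(\mathrm{Id}\otimes B(D))u$, we obtain \eqref{L2} for the new operator, with $k+1$ in place of $k$.

\medskip

Consequently, for $n\ge5$, cancellation fails to be necessary for every pair $(k,\ell)$ with $n/2\le k-\ell<n$, that is, whenever $2\le q<\infty$. It is necessary when $k-\ell=1$, by \cite[Theorem~1.3]{VS}. We do not decide whether there are also counterexamples with $2\le k-\ell<n/2$.
\end{remark}

Putting the two theorems together, we obtain the answer to \cite[Open Problem~5.1]{VS} in every dimension.

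\begin{corollary}\label{cor:final}
For $n\ge2$, the following statements are equivalent.
\begin{enumerate}
\item Every homogeneous differential operator with constant coefficients on $\R^n$ that satisfies \eqref{sobolev} for some admissible $\ell$ is canceling.
\item $n\le4$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $n\le4$, then (i) is Theorem~\ref{thm:low}. If $n\ge5$, apply Theorem~\ref{thm:high} with an even $k\ge n$ and $\ell=k-n+1$.
\end{proof}

\end{document}
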